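# A short proof of the boundary Harnack principle and Green function estimates for Dirichlet forms degenerate at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved a boundary Harnack principle and sharp Green function estimates for jump processes in a half-space with degenerate kernels and no killing. We prove both theorems from a comparison principle, four explicit barriers and one geometric series. The interior Harnack inequality and the Carleson estimate are not assumed; they come out of the same argument.

## 1. Results and previous work

Let $H=\{x=(\tilde x,x_d)\in\mathbb R^d:x_d>0\}$, $d\ge1$. Fix $1<\alpha<2$ and put
$$p=\alpha-1\in(0,1).$$
Let $J(x,y)=\mathcal B(x,y)|x-y|^{-d-\alpha}$, where the Borel function $\mathcal B$ on $H\times H$ satisfies the assumptions of [KSV3]:

* **(A1)** $\mathcal B(x,y)=\mathcal B(y,x)$.
* **(A2)** $|\mathcal B(x,x)-\mathcal B(x,y)|\le C\big(|x-y|/(x_d\wedge y_d)\big)^\theta$ for some $\theta>\alpha-1$.
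* **(A3)** With $a=1\wedge\frac{x_d\wedge y_d}{|x-y|}$ and $b=1\wedge\frac{x_d\vee y_d}{|x-y|}$,
$$\mathcal B(x,y)\asymp a^{\beta_1}b^{\beta_2}\log^{\beta_3}(1+b/a)\log^{\beta_4}(1+1/b).$$
Here all $\beta_i\ge0$, with $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$.
* **(A4)** $\mathcal B(rx+\xi,ry+\xi)=\mathcal B(x,y)$ for $r>0$ and $\xi\in\partial H$.

Constants $c,C>0$, and those implicit in $\asymp$, depend only on $d,\alpha,\mathcal B$ unless indicated.

Let $\mathcal F$ be the closure of $C_c^\infty(H)$ under $\mathcal E+(\cdot,\cdot)_{L^2(H)}$, where
$$\mathcal E(u,v)=\frac12\iint_{H\times H}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy.$$
Let $Y$ be the associated Hunt process, $P_t$ its semigroup and $G$ its Green function. Functions vanish at the cemetery, and $\tau_U=\inf\{t\ge0:Y_t\notin U\}$. A Borel function $f:H\to[0,\infty)$ is *harmonic* in an open set $V\subset H$ if $f(x)=\mathbb E_xf(Y_{\tau_U})$ for all open $U\Subset V$ and all $x\in U$.

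For $z\in\overline H$ write $B^+(z,r)=B(z,r)\cap H$. Let $\mathcal H(z,r)$ be the class of functions $f\ge0$ that are harmonic in $B^+(z,r)$ and tend to $0$ at every point of the possibly empty set $B(z,r)\cap\partial H$.

**Theorem 1.** *For all $z\in\overline H$, $r>0$ and $f\in\mathcal H(z,2r)$,*
$$\frac{f(x)}{x_d^{\alpha-1}}\le C\,\frac{f(y)}{y_d^{\alpha-1}},\qquad x,y\in B^+(z,r).$$

**Theorem 2.** *If $d\ge2$, then for all $x,y\in H$,*
$$G(x,y)\asymp\Big(\frac{x_d}{|x-y|}\wedge1\Big)^{\alpha-1}\Big(\frac{y_d}{|x-y|}\wedge1\Big)^{\alpha-1}\frac1{|x-y|^{d-\alpha}}.$$

These contain Theorems 1.1 and 1.2 of [KSV3]. The first is stated there for $z\in\partial H$, using the boxes $D(r)=\{|\tilde x-\tilde z|<r,\ 0<x_d<r\}$. It follows because $B^+(z,2r)\subset D(2r)$ and $D(r/2)\subset B^+(z,r)$. The second is stated for $d>(\alpha+\beta_1+\beta_2)\wedge2$, which forces $d\ge2$.

### Known proofs

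The proof in [KSV3] first shows that the lifetime is finite. It then extends Dynkin's formula up to the boundary by a long mollification argument, and applies the box method. It imports the Harnack inequality and the proof of the Carleson estimate from [KSV1, KSV2]. It also imports an exit estimate for a critically killed process, which the authors call the most complicated and technical part of [KSV1]. The Green function bounds further use the interior estimates of [KSV2].

Cho, Kim, Song and Vondraček obtained Theorem 2 for all $d\ge2$ by integrating sharp heat kernel estimates [CKSV1], whose proof uses the three papers above. Their theory for $C^{1,1}$ sets [CKSV2] develops heat kernel bounds and parabolic regularity before treating the boundary. Their November 2026 paper [CKSV3], on kernels that blow up, proceeds through barriers, a modified box method, Green potential estimates and a Carleson estimate.

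### What is new

The contribution is the proof. It needs no box method, auxiliary killed process, lifetime analysis, mollification, heat kernel estimate or previously known Harnack inequality. Three observations make this possible.

1. Dynkin's formula on relatively compact sets already gives a comparison principle up to the boundary.
2. The generator applied to a smooth cutoff is $O(x_d^{1-\alpha})$. Applied to $x_d^q$, with $p<q<1$, it is a positive multiple of the larger quantity $x_d^{q-\alpha}$. So both the upper and the lower barrier can be localized, however degenerate $\mathcal B$ is.
3. One contraction inequality holds both near the boundary and away from it. Iterating it gives the Harnack and Carleson estimates together.

The individual devices have precedents. Barriers made from two powers and a cutoff go back to Bogdan, Burdzy and Chen [BBC]; see also Guan [Gu]. Bounding the tail of a solution by an interior value is familiar from [DKP, RS]. The iteration is that of Giaquinta and Giusti [GG]. The kernel bounds and the power computation in Section 2 are in [KSV1], and the Hardy inequality in Section 5 is in [KSV3]. All of these are proved below.

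### What is assumed

We take the construction of $Y$ as given: it starts from every point of $H$, and its transition probabilities on $H$ are absolutely continuous ([KSV1, §3.1]; see also [KSV2, §2]). This qualitative interior fact specifies the process to which the theorems refer. By general theory [BG, VI.1], $G$ is symmetric and excessive in each variable, and
$$Gg(x):=\mathbb E_x\int_0^\infty g(Y_t)\,dt=\int_HG(x,y)g(y)\,dy\qquad(g\ge0).$$
Otherwise we use only textbook facts about Hunt processes and Dirichlet forms and, for Theorem 2, the fractional Sobolev inequality on a ball.

By (A4), the process $r^{-1}Y_{r^\alpha t}$ has the same Dirichlet form and the properties just listed. Its Green function is $r^{d-\alpha}G(rx,ry)$. We may therefore rescale freely.

## 2. The operator and a comparison principle

Put $\beta=\beta_1+\beta_2$. We use (A3) only through two consequences:
$$c\Big(1\wedge\frac{x_d\wedge y_d}{|x-y|}\Big)^{\beta}\le\mathcal B(x,y)\le C,\tag{1}$$
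$$J(x,y)\le CJ(x',y)\quad\text{if }x_d\le2x'_d\text{ and }0<|x'-y|\le2|x-y|.\tag{2}$$
To check them, choose $\Lambda\ge1$ with $\beta_3\le\Lambda\beta_1$ and $\beta_4\le\Lambda\beta_2$. Then
$$\mathcal B(x,y)\asymp F(a,b):=a^{\beta_1}b^{\beta_2}\big(\Lambda+\log(b/a)\big)^{\beta_3}\big(\Lambda+\log(1/b)\big)^{\beta_4}.$$
Logarithmic differentiation shows that $F$ is nondecreasing in each variable on $0<a\le b\le1$. Thus $a^\beta\le F(a,b)\le F(1,1)$, which gives (1). In (2), the parameters of $(x',y)$ satisfy $a'\ge a/4$ and $b'\ge b/4$. Hence $F(a,b)\le4^\beta F(a/4,b/4)\le4^\beta F(a',b')$.

Define
$$L_\varepsilon u(x)=\int_{H\setminus B(x,\varepsilon)}(u(y)-u(x))J(x,y)\,dy,\qquad Lu=\lim_{\varepsilon\to0}L_\varepsilon u.$$
If $u$ is smooth near $x$, then (A2) gives, for $y$ near $x$ with $|y-x|\le x_d/2$,
$$(u(y)-u(x))\mathcal B(x,y)=\mathcal B(x,x)\nabla u(x)\cdot(y-x)+O\big(|y-x|^2+x_d^{-\theta}|y-x|^{1+\theta}\big).\tag{3}$$
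The implied constant is controlled by the local $C^2$ norm of $u$. The first term is odd in $y-x$, and the remainder is locally integrable against $|y-x|^{-d-\alpha}$. So $Lu(x)$ exists in $(-\infty,\infty]$ if $u$ is also Borel and bounded below.

If $u\in C^\infty(H)$ and $u(y)=O(1+|y|)$, then $Lu$ is finite, since $\alpha>1$, and $L_\varepsilon u\to Lu$ locally uniformly. By symmetry, for $\varphi\in C_c^\infty(H)$,
$$\lim_{\varepsilon\to0}\frac12\iint_{|x-y|>\varepsilon}(u(x)-u(y))(\varphi(x)-\varphi(y))J(x,y)\,dx\,dy=-\int_H\varphi\,Lu.\tag{4}$$

**Lemma 3.**

(a) *If $\psi\in C_c^\infty(\mathbb R^d)$, then $|L\psi(x)|\le C\|\psi\|_{C^2}(x_d\wedge1)^{1-\alpha}$.*

(b) *If $0<s<1$, then $Lx_d^s=\kappa_sx_d^{s-\alpha}$, where $\kappa_s$ has the sign of $s-p$. In particular $\kappa_p=0$.*

*Proof.* (a) Use (3) when $|y-x|<(x_d\wedge1)/2$. Elsewhere use $|\psi(y)-\psi(x)|\le\|\nabla\psi\|_\infty|y-x|$ and $\alpha>1$.

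(b) By (A4), the formula holds with $\kappa_s=(Lx_d^s)(e_d)$, where $e_d=(\tilde0,1)$. Put
$$k(t,t')=\int_{\mathbb R^{d-1}}J\big(te_d,(\tilde y,t')\big)\,d\tilde y,$$
with $k=J$ if $d=1$. By (A1), (A4) and (1), $k$ is symmetric and homogeneous of degree $-1-\alpha$, and $0<k(t,t')\le C|t-t'|^{-1-\alpha}$.

By (3), we may compute the principal value by removing the slab $|y_d-1|\le\varepsilon$ instead of a ball. Thus
$$\kappa_s=\lim_{\varepsilon\to0}\Big(\int_0^{1-\varepsilon}+\int_{1+\varepsilon}^\infty\Big)(t^s-1)k(1,t)\,dt.$$
Replacing $1-\varepsilon$ by $1/(1+\varepsilon)$ costs $O(\varepsilon^{2-\alpha})$. Substitute $t\mapsto1/t$ in the first integral and use $k(1,1/t)=t^{1+\alpha}k(1,t)$. This gives
$$\kappa_s=\int_1^\infty(t^s-1)(1-t^{p-s})\,k(1,t)\,dt.\qquad\square$$

**Lemma 4 (Dynkin's formula).** *Let $U\Subset H$ be open. Let $u:H\to\mathbb R$ be Borel, bounded below, and smooth near $\overline U$. Then, in $(-\infty,\infty]$,*
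$$\mathbb E_xu(Y_{\tau_U})=u(x)+\mathbb E_x\int_0^{\tau_U}Lu(Y_t)\,dt,\qquad x\in U.$$

*Proof.* Let $\varphi\in C_c^\infty(H)$. Then $L\varphi(x)=O((1+|x|)^{-d-\alpha})$. By (4), $\varphi$ lies in the domain of the $L^2$ generator, which maps it to $L\varphi$. Hence $P_t\varphi-\varphi=\int_0^tP_sL\varphi\,ds$ almost everywhere. Apply $P_\varepsilon$ and let $\varepsilon\to0$. By absolute continuity and right continuity of paths, the identity holds everywhere. So $\varphi(Y_t)-\int_0^tL\varphi(Y_s)\,ds$ is a martingale under every $\mathbb P_x$.

Choose $\chi\in C_c^\infty(H)$ with $0\le\chi\le1$, equal to $1$ near $\overline U$ and supported where $u$ is smooth. By (1), $\sup_UL\chi<0$. Optional stopping at $t\wedge\tau_U$ gives first $\mathbb E_x\tau_U<\infty$, and then the formula for all functions in $C_c^\infty(H)$, including $\chi u$.

Taking test functions supported in $H\setminus\overline U$ shows that, on this set, the law of $Y_{\tau_U}$ has density $y\mapsto\mathbb E_x\int_0^{\tau_U}J(Y_t,y)\,dt$. This gives the formula for $(1-\chi)u$. Add the two. $\square$

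**Lemma 5 (comparison).** *Let $f\in\mathcal H(z,R)$, and let $U\subset H$ be open with $\overline U\subset B(z,R)$. Let $u:H\to\mathbb R$ be Borel, bounded below, and smooth near $\overline U\cap H$.*

(i) *If $Lu\le0$ and $u\ge0$ on $U$, and $f\le u$ on $H\setminus U$, then $f\le u$ on $H$.*

(ii) *If $Lu\ge0$ and $u\le\mathrm{const}\cdot x_d^p$ on $U$, and $u\le f$ on $H\setminus U$, then $u\le f$ on $H$.*

*Proof.* Let $v=f-u$ in case (i) and $v=u-f$ in case (ii). The set $U_\varepsilon=U\cap\{x_d>\varepsilon\}$ is relatively compact in $B^+(z,R)$. For $x\in U_\varepsilon$, harmonicity and Lemma 4 give
$$v(x)\le\mathbb E_xv(Y_{\tau_{U_\varepsilon}})\le\sup_{H\setminus U_\varepsilon}v^+.$$
The right side tends to $0$ with $\varepsilon$. Indeed, $v^+=0$ outside $U$. On $U$ we have $v^+\le\mathrm{const}\cdot x_d^p$ in case (ii). In case (i) we have $v^+\le f$ on $U$, and $f$ vanishes continuously on the compact set $\overline U\cap\partial H$. $\square$

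## 3. Four barriers

Define the tail of $f\ge0$ by
$$T_rf(x)=r^\alpha\int_{H\setminus B(x,r)}f(y)J(x,y)\,dy.$$
Fix $\eta\in C_c^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$.

**Lemma 6.** *There are $\delta\in(0,1/2)$, $\gamma\in(0,1)$ and $C_0>0$ with the following property. Let $f\in\mathcal H(z,2r)$, and put*
$$M=\sup_{B^+(z,2r)}f,\qquad T=\sup_{B^+(z,r)}T_rf,\qquad m=\inf_{B(z,r)\cap\{y_d\ge\delta r\}}f.$$

(a) *If $z\in\partial H$ and $x\in B^+(z,r/2)$, then*
$$\tfrac12m\,(x_d/r)^p\le f(x)\le C_0(M+T)(x_d/r)^p.$$

(b) *If $z_d\ge2r$, then*
$$c\,T_{2r}f(z)\le f(z)\le\gamma M+CT.$$

*Proof.* Rescale to $r=1$. Put $\eta_z=\eta(\cdot-z)$ and $g=f\mathbf 1_{H\setminus B(z,2)}$. On $B^+(z,1)$,
$$Lg(x)=\int_{H\setminus B(z,2)}f(y)J(x,y)\,dy\le T.$$
For the two upper bounds we may assume $M+T<\infty$.

(a) Let $q=\alpha/2\in(p,1)$ and $h_s(x)=(x_d\wedge1)^s$. For $x_d<1/2$ and $s\in\{p,q\}$,
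$$Lh_s(x)=\kappa_sx_d^{s-\alpha}+O(1).$$
Indeed, $y_d^s-h_s(y)$ lies between $0$ and $2|x-y|\mathbf 1_{\{|x-y|\ge1/2\}}$. Set
$$u_+=2h_p-h_q+(1-\eta_z),\qquad u_-=\tfrac12(h_p+h_q)-(1-\eta_z).$$
By Lemma 3, for $x_d<1/2$,
$$Lu_+=-\kappa_qx_d^{q-\alpha}+O(x_d^{1-\alpha}),\qquad Lu_-=\tfrac12\kappa_qx_d^{q-\alpha}+O(x_d^{1-\alpha}).$$
Since $\kappa_q>0$ and $q<1$, we can fix $\delta$ so that $Lu_+\le-1$ and $Lu_-\ge0$ on
$$U=B^+(z,1)\cap\{x_d<\delta\}.$$

As $h_q\le h_p$, we have $u_+\ge0$ on $H$ and $u_+\ge\delta^p$ on $H\setminus U$. Lemma 5(i) therefore gives
$$f\le\delta^{-p}(M+T)\,u_++g.$$
Also $u_-\le h_p\le1$ on $H$, and $u_-\le0$ outside $B(z,1)$. So $mu_-\le f$ on $H\setminus U$, and Lemma 5(ii) gives
$$f\ge m\,u_-.$$
On $B^+(z,1/2)$ we have $g=0$, $u_+\le2x_d^p$ and $u_-\ge x_d^p/2$. This proves (a).

(b) Now take $U=B(z,1)$, on which $x_d>1$. By Lemma 3(a) and (1), on $U$,
$$|L\eta_z|\le C_1,\qquad L\mathbf 1_{B(z,2)}(x)\le-\int_{B(z+3e_d,1)}J(x,y)\,dy\le-c_1.$$
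Let $\varepsilon=\min\{1/2,\ c_1/(2C_1)\}$ and
$$u=(M+2T/c_1)\big(\mathbf 1_{B(z,2)}-\varepsilon\eta_z\big)+g.$$
Then $u\ge0$ and $Lu\le0$ on $U$, and $u\ge f$ outside $U$. Lemma 5(i), evaluated at $z$, gives the upper bound with $\gamma=1-\varepsilon$.

Finally, (2) gives $J(z,y)\le CJ(x,y)$ for $x\in U$ and $y\notin B(z,2)$. Hence $Lg\ge c_2T_2f(z)$ on $U$. For every finite $t$ with $0\le t\le c_2T_2f(z)/C_1$, Lemma 5(ii) applies to $t\eta_z+g$ and gives $f(z)\ge t$. $\square$

## 4. Proof of Theorem 1

The next proposition contains both the Harnack inequality and the Carleson estimate. Put $N=d+\alpha+\beta$.

**Proposition 7.** *Let $z\in\overline H$, $f\in\mathcal H(z,2)$ and $0<\ell\le1$. If $w\in B(z,3/2)$ and $w_d\ge\ell$, then*
$$T_\rho f(x)\le C_\ell\,\rho^{-N}f(w)\qquad\text{for }x\in B^+(z,7/4),\ 0<\rho\le1/4,\tag{5}$$
$$\sup_{B^+(z,3/2)}f\le C_\ell\,f(w).\tag{6}$$

*Proof.* **The tail bound.** Let $A=B(x+\frac\rho3e_d,\frac\rho6)$. Every $x'\in A$ satisfies $|x'-x|<\rho/2$, $x_d'>x_d+\rho/6$ and $B(x',\rho/6)\subset B(z,2)$. By (2) and the lower bound in Lemma 6(b),
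$$T_\rho f(x)\le C\,T_{\rho/6}f(x')\le Cf(x').$$
Thus $T_\rho f(x)\le C\inf_Af$.

Let $s=\ell\rho/12$. At least half of the volume of $A$ lies outside $B(w,s)$, and $J(w,\cdot)\ge c_\ell\rho^\beta$ there by (1). The same lower bound now gives
$$f(w)\ge c\,T_sf(w)\ge c_\ell\,\rho^{\alpha+\beta+d}\inf_Af.$$
This proves (5).

**The iteration.** Write $M(t)=\sup_{B^+(z,t)}f$, and suppose for now that $M(7/4)<\infty$. Fix $\lambda\in(0,1/2)$ with $C_0\lambda^p\le\gamma$. Let $3/2\le t<t+3\rho\le7/4$ and $x\in B^+(z,t)$.

If $x_d<\lambda\rho$, apply the upper bound of Lemma 6(a) with centre $(\tilde x,0)$ and $r=\rho$. Otherwise apply that of Lemma 6(b) with centre $x$ and $r=\lambda\rho/2$. In both cases the ball of radius $2r$ lies in $B(z,t+3\rho)$, and (5) bounds the tail. Hence
$$M(t)\le\gamma M(t+3\rho)+C_\ell\,\rho^{-N}f(w).$$
Choose $\sigma\in(0,1)$ with $\sigma^N>\gamma$, and iterate along $t_k=7/4-\sigma^k/4$:
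$$M(3/2)\le\gamma^nM(7/4)+C_\ell f(w)\sum_{k=0}^{n-1}(\gamma\sigma^{-N})^k.$$
Letting $n\to\infty$ gives (6).

**Finiteness of $M(7/4)$.** Let $B=B(x,2r)\Subset B^+(z,2)$. The functions $f_k(y)=\mathbb E_y(f\wedge k)(Y_{\tau_B})$ are bounded, are harmonic in $B$ by the strong Markov property, and increase to $f$. The case already proved, rescaled and with $\ell=1$, gives $f_k\le Cf_k(x)\le Cf(x)$ on $B(x,r)$. So $f$ is locally bounded in $B^+(z,2)$. It is also bounded near each point of $B(z,2)\cap\partial H$, where it tends to $0$. By compactness, $M(7/4)<\infty$. $\square$

**Proof of Theorem 1.** Rescale to $r=1$, and let $S=\sup_{B^+(z,3/2)}f$. Proposition 7 with $\ell=\delta/10$ shows that $S<\infty$, and that
$$f\ge cS\ \text{ on }B(z,3/2)\cap\{y_d\ge\delta/10\},\qquad T_{1/10}f\le CS\ \text{ on }B^+(z,3/2).$$
It follows that
$$f(x)\asymp S\,(x_d\wedge1)^p,\qquad x\in B^+(z,1).\tag{7}$$
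For $x_d\ge1/20$ this is immediate. For $x_d<1/20$, apply Lemma 6(a) with centre $(\tilde x,0)$ and $r=1/10$.

Finally, $x_d\wedge1\asymp x_d/(1+z_d)$ on $B^+(z,1)$, so (7) proves the theorem. $\square$

## 5. Proof of Theorem 2

Let $A_z$ be the closed ball with centre $z+e_d/2$ and radius $1/4$. Integrating (7) over $A_z$ gives $S\asymp\int_{A_z}f$. Therefore
$$f(w)\asymp(w_d\wedge1)^p\int_{A_z}f\qquad\text{for }f\in\mathcal H(z,2),\ w\in B^+(z,1).\tag{8}$$
We will apply this to potentials, once in each variable.

**Step 1: potentials vanish at the boundary.** Let $v(x)=x_d^{p/2}$. By Lemma 3(b), $-Lv=\kappa x_d^{-\alpha}v$ with $\kappa>0$. Apply Lemma 4 on relatively compact open sets increasing to $H$. Their exit times increase to the lifetime, by quasi-left-continuity, so $G(-Lv)\le v$.

Hence $G\mathbf 1_K\le C_Kx_d^{p/2}$ for every compact $K\subset H$. By the strong Markov property, $G\mathbf 1_K$ is harmonic in $H\setminus K$. Thus
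$$G\mathbf 1_K\in\mathcal H(z,2)\quad\text{whenever }K\cap B(z,2)=\emptyset.\tag{9}$$

**Step 2: an energy bound.** For $u\in C_c^\infty(H)$,
$$(u(x)-u(y))^2\ge(v(x)-v(y))\Big(\frac{u(x)^2}{v(x)}-\frac{u(y)^2}{v(y)}\Big),$$
because the difference equals $v(x)v(y)\big(\frac uv(x)-\frac uv(y)\big)^2$. By (4) we get the Hardy inequality
$$\mathcal E(u,u)\ge-\int_H\frac{u^2}{v}\,Lv=\kappa\int_Hu^2x_d^{-\alpha}\,dx.$$

Since $d>\alpha$, the fractional Sobolev inequality [DPV, Theorem 6.7], scaled to a ball $B$ of radius $R$, reads
$$\|u\|^2_{L^{2d/(d-\alpha)}(B)}\le C\iint_{B\times B}\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dx\,dy+CR^{-\alpha}\int_Bu^2.$$
For $z\in H$, take $B=B(w,w_d/2)\supset A_z$, where $w=z+e_d/2$. By (1) and the Hardy inequality, the right side is at most $C\mathcal E(u,u)$. Hölder's inequality and density give
$$\Big(\int_{A_z}|u|\Big)^2\le C\,\mathcal E(u,u),\qquad u\in\mathcal F,\ z\in H.\tag{10}$$

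**Step 3: the averaged estimate.** Let $x\ne y$. By scaling, assume $|x-y|=4$. We claim that
$$I:=\int_{A_x}G\mathbf 1_{A_y}=\int_{A_y}G\mathbf 1_{A_x}\asymp1.$$

For the upper bound, let $Q=A_x\cup A_y$ and $\mu>0$. The resolvent $u=\int_0^\infty e^{-\mu t}P_t\mathbf 1_Q\,dt$ belongs to $\mathcal F$ and satisfies $\mathcal E(u,u)\le\int_Qu<\infty$. By (10), $\int_Qu\le C$. Letting $\mu\downarrow0$ gives $I\le C$.

For the lower bound, let $y^*=y+e_d/2$. Apply Lemmas 4 and 3(a) to $\eta(4(\cdot-y^*))$ on $U=B(y^*,1/4)$. This gives
$$1\le C\,\mathbb E_w\tau_U\le C\,G\mathbf 1_{A_y}(w),\qquad w\in B(y^*,1/8).$$
By (1), $J\ge c$ on $A_x\times A_y$. So (9) and Lemma 6(b) give $G\mathbf 1_{A_y}\ge c\,T_{1/4}(G\mathbf 1_{A_y})\ge c$ on $A_x$. This proves the claim.

**Step 4: the pointwise estimate.** Let $K\subset B^+(y,1)$ be compact. By (9), we may apply (8) to $G\mathbf 1_K$ with centre $x$, and to $G\mathbf 1_{A_x}$ with centre $y$. Using symmetry in between,
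$$
\begin{aligned}
\int_KG(x,w)\,dw&\asymp(x_d\wedge1)^p\int_{A_x}G\mathbf 1_K=(x_d\wedge1)^p\int_KG\mathbf 1_{A_x}\\
&\asymp I\,(x_d\wedge1)^p\int_K(w_d\wedge1)^p\,dw.
\end{aligned}
$$
Since $K$ is arbitrary and $I\asymp1$,
$$G(x,w)\asymp(x_d\wedge1)^p(w_d\wedge1)^p\quad\text{for almost every }w\in B^+(y,1).$$

Under $\mathbb P_y$, almost surely the points $Y_{1/n}$ avoid the exceptional null set and converge to $y$. Also $G(x,Y_{1/n})\to G(x,y)$ almost surely, because excessive functions are right continuous along paths [BG, II.2.12]. So the estimate holds at $w=y$. Undoing the scaling proves Theorem 2 for $x\ne y$.

The same right continuity gives $G(x,x)=\lim_nG(x,Y_{1/n})=\infty$ under $\mathbb P_x$. This is the assertion on the diagonal. $\square$
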